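\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{{\bf The Sizes of Symmetric Complete Sum-free Sets\\ in Cyclic Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every $\eps>0$ and all large $n$, each integer between $(\sqrt2+\eps)\sqrt n$ and $n/3$ is the size of a symmetric complete sum-free subset of $\Z_n$, subject only to the necessary condition that it is even when $n$ is odd. The constant $\sqrt2$ is best possible. This strengthens the results of Haviv and Levy that the relative sizes of these sets are dense in $[0,\frac13]$ and that their minimum size is $O(\sqrt n)$.
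\end{abstract}

\section{Introduction}

A subset $S$ of an abelian group $G$ is \emph{symmetric} if $S=-S$, \emph{sum-free} if $S\cap(S+S)=\emptyset$, and \emph{complete} if $S\cup(S+S)=G$. We ask which sizes a subset of $\Z_n$ with all three properties can have.

Three restrictions are easy to see. If $n$ is odd then $|S|$ is even. If $n$ is prime then $|S|\le(n+1)/3$, by the Cauchy--Davenport theorem. Finally, completeness gives $n\le|S|+\binom{|S|+1}{2}$, so
\begin{equation}\label{eq:lower}
|S|\ge\sqrt{2n}-3/2 .
\end{equation}

Hanson and Seyffarth~\cite{HS} found sets of size $O(\sqrt n)$ for $n$ of the form $m^2+5m+2$. Haviv and Levy~\cite{HL} treated all large $n$. They answered a question of Cameron on the density of the relative sizes by proving the following.

\begin{theorem}[{\cite[Theorem~4.6]{HL}}]\label{thm:HL}
For all large $n$, the sizes of the symmetric complete sum-free subsets of $\Z_n$ include an arithmetic progression that starts at $O(\sqrt n)$, has difference $O(\sqrt n)$, and ends at $n/3-O(\sqrt n)$.
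\end{theorem}

\noindent
The sets of size close to $n/3$ were studied further in~\cite{Haviv}.

To meet~\eqref{eq:lower} asymptotically, almost every element of $\Z_n$ must be a sum of two elements of $S$ in only one way, up to order. This is a strong requirement even without sum-freeness. The constructions of circulant graphs of diameter two discussed in~\cite{BEL,Lewis} reach $n=\frac{13}{36}|S|^2$ and approach $n=\frac38|S|^2$, while~\eqref{eq:lower} allows $n\approx\frac12|S|^2$. Very recently, asymptotically optimal difference bases and additive bases of cyclic groups were obtained in~\cite{Diff} (see also~\cite{Nath}). The additive bases $A$ in~\cite{Diff} have size $(\sqrt2+o(1))\sqrt n$, but they satisfy $|A-A|=o(n)$ and so are far from symmetric.

\subsection{Our Contribution}

We prove that the three restrictions above are essentially the only ones.

\begin{theorem}\label{thm:main}
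For every $\eps>0$ and every sufficiently large $n$, the following holds for all integers $s$ with
\[(\sqrt2+\eps)\sqrt n\le s\le n/3 .\]
The group $\Z_n$ has a symmetric complete sum-free subset of size exactly $s$ if and only if at least one of $s$ and $n$ is even.
\end{theorem}

\begin{corollary}\label{cor:min}
The minimum size of a symmetric complete sum-free subset of $\Z_n$ is $(\sqrt2+o(1))\sqrt n$.
\end{corollary}

For a prime $n$, this decides for all but $o(\sqrt n)$ integers whether they occur as sizes. We do not determine the second-order term in Corollary~\ref{cor:min}.

Section~\ref{sec:large} obtains the sizes from $30\sqrt n$ to $n/3$ by explicit constructions. The main work concerns the smaller sizes. In Section~\ref{sec:torus} we build a symmetric sum-free set in a torus whose sums cover almost every point with almost no waste. In Section~\ref{sec:small} we transfer it to $\Z_n$ and complete it to a set of prescribed size.

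Several ingredients come from earlier work. Filling the gaps of a progression by adding an interval is the central device of~\cite{HL}. Reserving separate coordinates for separate constraints follows Ruzsa~\cite{Ruzsa}. Cyclotomic integers with unit differences appear in Lenstra~\cite{Lenstra}, and our use of coalescing random maps is in the spirit of Propp and Wilson~\cite{PW}. Section~\ref{sec:torus} addresses a symmetric version of the covering problem solved in~\cite{Diff}. We use no result of that paper, and claim no priority for ideas the two constructions may share.

\subsection{Applications}

\paragraph{Triangle-free graphs with diameter $2$.}
The Cayley graph of a symmetric complete sum-free set is triangle-free and has diameter $2$~\cite{HS}. Hence such circulant graphs on $n$ vertices exist for every degree $s$ in the range of Theorem~\ref{thm:main} with $sn$ even. The lower end of the range is asymptotically optimal among Cayley graphs of abelian groups.

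\paragraph{Random sum-free sets.}
In Cameron's model~\cite{Cameron}, a complete sum-free set $S\subseteq\Z_n$ gives rise to the density $|S|/(2n)$; see~\cite[Section~1.2]{HL}. Theorem~\ref{thm:main} shows that every rational number in $(0,\frac16]$ has this form.

\section{Preliminaries}

\paragraph{Notation.}
We write $\pm A=A\cup(-A)$ and $2\cdot A=\{2a\mid a\in A\}$. Intervals in $\Z_n$ are images of integer intervals. A set $S$ \emph{covers} $z$ if $z\in S\cup(S+S)$. A symmetric set is sum-free exactly when no three of its elements, with repetitions allowed, sum to zero.

\paragraph{Two known results.}
By Ingham's theorem~\cite{Ingham}, the real interval $[x-x^{2/3},x]$ contains a prime for all large $x$. We also use the following.

\begin{theorem}[{\cite[Remark~3.6 and Theorem~3.7]{HL}}]\label{thm:top}
If $n-3s$ is odd and positive and $n\le7s/2-1$, then $\Z_n$ has a symmetric complete sum-free subset of size $s$.
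\end{theorem}

\paragraph{Completing a set to a prescribed size.}
In the next lemma the vertices of a graph are pairs $\{z,-z\}$, and a set of vertices is identified with its union.

\begin{lemma}\label{lem:complete}
Let $S_0\ne\emptyset$ and $Z$ be symmetric subsets of $\Z_n$ such that $S_0$ covers no element of $Z$. Let $W$ be the set of elements outside $Z$ that $S_0$ does not cover, and suppose that $n/2\notin W\cup Z$. Let $\Gamma$ be a disjoint union of $\kappa$ paths whose $V$ vertices are the pairs $\{z,-z\}\subseteq Z$. Assume the following.
\begin{enumerate}
\item $S_0\cup I$ is sum-free for every independent set $I$ of $\Gamma$, and $S_0\cup u$ covers $v$ whenever $u$ and $v$ are adjacent.
\item $2\cdot W$ is disjoint from $S_0\cup Z$, and there is no $x$ with $x,2x,4x,8x\in W$.
\end{enumerate}
Then for every integer $t$ with $V/3+\kappa+4|W|\le t\le V/2-2|W|$, there is a symmetric complete sum-free set of size $|S_0|+2t$.
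\end{lemma}

\begin{proof}
By Item~2, we can order the pairs in $W$ so that $\pm x$ precedes $\pm2x$ whenever both lie in $W$. We process them in this order, starting with $S=S_0$. We maintain that $S\cup I$ is sum-free for every independent set $I$ of the current graph.

If $x$ is covered by some such $S\cup I$, we take $I$ with at most two vertices, add it to $S$, and delete it and its neighbours from the graph. Otherwise we add $\pm x$ to $S$. This preserves the invariant, because $x$ is not covered by $S\cup I$, and because $2x\notin S\cup I\cup\{-x\}$ by Item~2 and the order.

At the end, $S$ covers $W$ and all deleted vertices. At most $|W|$ pairs were added and at most $3|W|$ vertices were deleted, so at most $\kappa+3|W|$ paths remain. Adding any maximal independent set now makes $S$ complete. A path on $\ell$ vertices has maximal independent sets of all sizes from $\lceil\ell/3\rceil$ to $\lceil\ell/2\rceil$, and the lemma follows.
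\end{proof}

\section{Large Symmetric Complete Sum-free Sets}\label{sec:large}

\begin{theorem}\label{thm:large}
For all large $n$ and all $s\in[30\sqrt n,n/3]$ with $sn$ even, $\Z_n$ has a symmetric complete sum-free subset of size $s$.
\end{theorem}

Theorem~\ref{thm:top} handles $s\ge0.29n$ with $s\not\equiv n\pmod2$. The three lemmas below handle the other cases. The first two use the following observation.

\begin{claim}\label{cl:AB}
Let $A\subseteq[R,2R-1]$, and let $B\subseteq[4R-1,n-4R+1]$ be nonempty, symmetric and sum-free in $\Z_n$. If no two of the integers in $B$ differ by an element of $A$, then $\pm A\cup B$ is sum-free.
\end{claim}

\begin{proof}
The set $\pm A$ is sum-free, and its sums lie in $[-4R+2,4R-2]$, which misses $B$. Two elements of $B$ differ by at most $n-8R+2$, so their difference is not in $\pm A$ modulo $n$ either.
\end{proof}

\begin{lemma}
Theorem~\ref{thm:large} holds for $s\le0.198n$.
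\end{lemma}

\begin{proof}
The equation $200.5x+n/x=s$ has a solution $x\ge\sqrt{n/200.5}$. Choose an integer $d=x+O(1)$ with $d\equiv n\pmod 2$ and $d\nmid n$. This is possible because $d,d+2,d+4$ cannot all divide $n$. Choose $r$ with $2r\equiv n\pmod d$. If $n$ is even, take $r=n/2$ for odd $s$ and $r=n/2+d/2$ for even $s$. Note that $d\nmid r$. For $100.1d\le R\le100.4d$ put
\[A=[R,2R-1]\setminus d\Z,\qquad B=\{z\in[4R-1,n-4R+1]\mid z\equiv r\pmod d\},\qquad S=\pm A\cup B.\]
The set $B$ is symmetric. It is sum-free, since an integer congruent to an element of $B$ modulo $n$ and lying in $(-n,n)$ is $\pm r$ modulo $d$, while differences in $B$ are $0$ modulo $d$. So $S$ is sum-free by Claim~\ref{cl:AB}.

Exactly $100$ elements were removed from $[R,2R-1]$, all at distance at least $d/10$ from its ends. Hence $A-A=[-R+1,R-1]$ and $A+A=[2R,4R-2]$. Since $n\ge10R+2d$, the removed elements lie in $B-B$. For the same reason, every $z\in[4R-1,n-4R+1]\setminus B$ is at distance between $R$ and $R+d$ from an element of $B$, and this distance is in $A$. So $S$ is complete.

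The size $|S|=2R+n/d+O(1)$ has the parity of $s$. It is below $s$ for the least $R$ and above $s$ for the largest, and it grows by at most $2$ when $R$ grows by $1$. So it equals $s$ for some $R$.
\end{proof}

\begin{lemma}
Theorem~\ref{thm:large} holds for $0.198n\le s\le0.29n$ with $s\not\equiv n\pmod2$.
\end{lemma}

\begin{proof}
Choose $i=0.002n+O(1)$ so that $R=(n+s+2i+3)/12$ is an integer, and put $\ell=n-8R+2$. Then $0.1001n\le R\le0.108n$, so $R+4i+2\le\ell\le2R-2$. Define
\begin{align*}
A_1&=[R,\ell-2i-1], & A_2&=[\ell+1,2R-1],\\
B&=[4R-1,4R-1+i], & C&=[n-5R+2,5R-2].
\end{align*}
The set $S=\pm(A_1\cup A_2\cup B)\cup C$ has size $12R-n-2i-3=s$. Two elements of $\pm B\cup C$ differ by less than $R$ or by an element of $[\ell-2i,\ell]$. So $S$ is sum-free by Claim~\ref{cl:AB}.

For completeness, $A_1-A_1$ and $A_2-A_1$ cover $[0,R-1]$, and $-B-B=[\ell-2i,\ell]$. The interval $[2R,4R-2]$ is covered by $A_1+A_1$, $A_1+A_2$ and $C-A_1=[3R+2i+1,4R-2]$. Finally, $-B-A_1=[4R+i,n-5R+1]$ is the gap between $B$ and $C$.
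\end{proof}

\begin{lemma}
Theorem~\ref{thm:large} holds for $s\ge0.198n$ with $s$ and $n$ even.
\end{lemma}

\begin{proof}
If $s\ge(n+3)/4$, take $\pm[R,2R-1]$ with $R=s/2$. Its sumset is $[-R+1,R-1]\cup\pm[2R,4R-2]$, which is its complement because $6R-2\le n\le8R-3$.

Otherwise put $u=\lfloor(n+6)/4\rfloor-s\ge1$ and $v=s/2-2-u\ge2$. Let $O$ start at $3$ and proceed by $u$ steps of $6$ followed by $v$ steps of $4$. Its last element is $n/2-3$ if $4\mid n$ and $n/2-2$ otherwise. So cyclically consecutive elements of $\pm O$ differ by $4$ or $6$. Therefore $S=\pm(O\cup\{2\})$ is sum-free, covers every odd element, and has size $s$. The differences of $\pm O$ include $4x+6y$ for all $0\le x\le v$ and $0\le y\le2u+1$. These include every even number from $4$ to $4v+12u\ge n/2$.
\end{proof}

\section{Efficient Symmetric Coverings}\label{sec:torus}

\subsection{Systems of Tiles}

We work in tori $\T=(\R^D/\Lambda)\times(\R^D/\Z^D)$, where $\Lambda=N_1\Z\times\dots\times N_D\Z$ with positive integers $N_i$. Points are written $(x,y)$, and $\vol\T=\prod_i N_i$. A \emph{tile} is the image in $\T$ of a set
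\[\{(x,\Omega x+\beta)\mid x\in P\},\]
where $P$ is a closed box, $\Omega$ is an integer matrix and $\beta\in\frac14\Z^D$. Its \emph{weight} is $\vol P$. Two tiles with matrices $\Omega,\Omega'$ are \emph{transversal} if $\det(\Omega-\Omega')=\pm1$ and \emph{degenerate} if $\det(\Omega-\Omega')=0$. The sum of a degenerate pair has measure zero. The sum of a transversal pair is called a \emph{window}, and its measure is at most the product of the two weights.

A \emph{system} is a finite family of tiles, closed under negation, in which every pair is transversal or degenerate and distinct tiles meet in a set of weight zero. Its \emph{cost} is the square of the total weight divided by $\vol\T$. Its \emph{defect} is the proportion of $\T$ outside the windows.

\begin{proposition}\label{prop:system}
For every $\eps>0$ there is a system of cost at most $2+\eps$ and defect at most $\eps$.
\end{proposition}

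The proof uses two tools. The first simulates a finite group inside a torus.

Given a finite set of \emph{colours}, identify them with distinct residues modulo an odd prime $\ell$. Let $\zeta$ be a primitive $\ell$th root of unity, and let $\omega_c$ be the integer matrix of multiplication by $(\zeta^c-1)/(\zeta-1)$ on $\Z[\zeta]\cong\Z^d$. For $c\ne c'$ the difference $\omega_c-\omega_{c'}$ is a cyclotomic unit, so its determinant is $\pm1$.

The \emph{block} $\T(N)$ is the torus with $D=d$ in which $x_1$ has period $N$ and all other coordinates have period $1$. Let $\mathbf e_1$ be the first unit vector. For $k\in\Z_N$ and a colour $c$, the block contains the tile
\[P(k,c)=\{(k\mathbf e_1+u,\ \omega_cu)\mid u\in[-\tfrac12,\tfrac12]^d\}\]
of weight $1$. For a pair $e=\{c,c'\}$ of distinct colours, every point of $\T(N)$ has a unique form
\begin{equation}\label{eq:coords}
(k\mathbf e_1+u+v,\ \omega_cu+\omega_{c'}v),\qquad k\in\Z_N,\quad u,v\in[-\tfrac12,\tfrac12)^d .
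\end{equation}
Let $\rho_e$ send the point to $k$. For a uniformly random point, $(k,u,v)$ is uniform.

\begin{claim}\label{cl:agree}
If $e\ne f$, then $\rho_e$ and $\rho_f$ agree at a random point of $\T(N)$ with probability at least $2/3$.
\end{claim}

\begin{proof}
Write $e=\{c,c'\}$ and $f=\{b,b'\}$ with $c\notin f$. Let $(k,u,v)$ and $(k',u',v')$ be the two sets of coordinates~\eqref{eq:coords}. Modulo $1$ we have $u'=\alpha u+\alpha'v$, where $\alpha'$ is an integer matrix and $\alpha$ is multiplication by the unit $(\zeta^c-\zeta^{b'})/(\zeta^b-\zeta^{b'})$. This unit is not $\pm1$, so it is irrational, and $\alpha$ has no rational eigenvalue. In particular, the first row of $\alpha$ is not a multiple of $\mathbf e_1$. Hence $u_1,v_1,u_1'$ are linearly independent integer forms in $(u,v)$, so their values are independent and uniform. With probability $2/3$ we have $u_1+v_1-u_1'\in[-\frac12,\frac12)$. This number then equals $v_1'$, which gives $k=k'$.
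\end{proof}

For $Q=\prod_i\Z_{N_i}$ let $\T(Q)=\prod_i\T(N_i)$, and define $P(k,c)$ and $\rho_e:\T(Q)\to Q$ coordinatewise. For $Y\subseteq Q$ put $F(Y,c)=\bigcup_{k\in Y}P(k,c)$. Then $\vol\T(Q)=|Q|$, the set $F(Y,c)$ has weight $|Y|$, and
\begin{equation}\label{eq:read}
\rho_{\{c,c'\}}(g)\in Y+Y'\quad\Longrightarrow\quad g\in F(Y,c)+F(Y',c').
\end{equation}

The second tool divides a vector space among the edges of a matching.

\begin{lemma}\label{lem:pencil}
Let $\mathbb F$ be a field with $q$ elements, and let $M_1,\dots,M_k$ be edge-disjoint matchings of $q$ edges each on a finite set $J$. Let $\mu$ be a distribution on $\{1,\dots,k\}$, and put $V=(\mathbb F^2)^k\times\mathbb F$. There are subspaces $Y_j\le V$ for $j\in J$, with $|Y_j|^2\le|V|/q$, and a partial map $\delta$ with the following properties.
\begin{enumerate}
\item When defined, $\delta(i,v)$ is an edge $\{j,j'\}\in M_i$ with $v\in Y_j+Y_{j'}$.
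\item Whether $\delta(i,v)$ is defined, and its value, depend only on $i$ and the $i$th component $(x_i,y_i)\in\mathbb F^2$ of $v$.
\item For $i\sim\mu$ and uniform $v$, it is undefined with probability at most $5/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the edges $e$ of each $M_i$ bijectively by elements $\lambda(e)\in\mathbb F$, and put $H_e=\{v\mid y_i=\lambda(e)x_i\}$. Let $W_j=\bigcap_{e\ni j}H_e$, so $\dim W_j\ge k+1$. For an edge $e=\{j,j'\}$ we have $W_j+W_{j'}=H_e$. Indeed, in the component of any matching not containing $e$, the vertices $j$ and $j'$ are not confined to the same line.

Let each $Y_j$ be spanned by $k$ independent uniform vectors of $W_j$. Call $e$ \emph{good} if $Y_j+Y_{j'}=H_e$. The vectors chosen for $j$ are linearly dependent with probability at most $\frac1{q(q-1)}$. They fail to span $H_e/W_{j'}$, whose dimension is at most $k-1$, with probability at most $\frac1{q(q-1)}$. If neither happens, the vectors chosen for $j'$ are uniform in the $k$-dimensional space $H_e/Y_j$, and span it except with probability at most $\frac1{q-1}$. So $e$ is good with probability at least $1-4/q$.

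Fix the $Y_j$ so that a uniform edge of $M_i$, with $i\sim\mu$, is good with probability at least $1-4/q$. Let $\delta(i,v)$ be the edge of $M_i$ labelled $y_i/x_i$, provided that $x_i\ne0$ and this edge is good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
Let $m=2^r$ be large. Choose a prime $L=m/2-z$ with $0\le z\le m^{2/3}$, and let the colours form a set $\mathcal C\subseteq\Z_2^r$ of size $m-z$.

\emph{One level.}
Every nonzero $h\in\Z_2^r$ is the sum of at least $m/2-z=L$ pairs of colours. Let $M_h$ consist of $L$ of them. Apply Lemma~\ref{lem:pencil} over $\Z_L$ to these matchings, with $\mu$ uniform. Put $Q=\Z_2^r\times V$ and $Z_c=\{c\}\times Y_c$. The sets $Z_c$ are symmetric, and $\delta$ is a partial map on $Q$ such that $\delta(w)=\{c,c'\}$ implies $w\in Z_c+Z_{c'}$. It is undefined on at most a fraction $1/m+5/L\le16/m$ of $Q$.

Fix a pair of colours $e^*$. For $g\in\T(Q)$, define a map $f_g$ from pairs of colours to pairs of colours by
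\[f_g(e)=\delta(\rho_e(g)).\]
If the right side is undefined, we say that the evaluation \emph{fails} and set $f_g(e)=e^*$. The value of $\delta$ is determined by the $r$ coordinates of $h$ and two further coordinates chosen by $h$. So for random $g$ and any pairs $e,e'$, Claim~\ref{cl:agree} gives
\begin{equation}\label{eq:merge}
\Pr[f_g(e)=f_g(e')]\ge(2/3)^{r+2}\ge m^{-0.59}.
\end{equation}

\emph{A cycle of levels.}
Let $T=\lceil m^{0.6}\rceil$, and choose $g_1,\dots,g_{2T}\in\T(Q)$ independently at random, with indices taken modulo $2T$. We claim that with probability $1-o(1)$ there are pairs $e_1,\dots,e_{2T}$ with
\begin{equation}\label{eq:cycle}
e_t=\delta(\rho_{e_{t+1}}(g_t))\qquad\text{for all }t.
\end{equation}
Put $\Phi=f_{g_1}\circ\dots\circ f_{g_T}$ and $\Psi=f_{g_{T+1}}\circ\dots\circ f_{g_{2T}}$. Fix a pair $e$. By~\eqref{eq:merge}, with probability at least
\[1-(1-m^{-0.59})^T-16T/m=1-o(1),\]
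we have $\Phi(e)=\Phi(e^*)$ and no evaluation in the computation of $\Phi(e)$ fails. The same holds for $\Psi$. Set $e_1=\Phi(e^*)$ and $e_{T+1}=\Psi(e^*)$. Then $e_{T+1}$ is independent of $\Phi$, and $e_1$ is independent of $\Psi$. So with probability $1-o(1)$ we have $\Phi(e_{T+1})=e_1$ and $\Psi(e_1)=e_{T+1}$ without failures. The intermediate values give~\eqref{eq:cycle}.

\emph{The system.}
Let $J=\mathcal C^{2T}$. A tuple $\mathbf e=(e_t)$ of pairs determines a matching on $J$ with $2^{2T-1}$ edges, in which $j$ is joined to $j'$ if $\{j_t,j_t'\}=e_t$ for all $t$. These matchings are edge-disjoint. Apply Lemma~\ref{lem:pencil} to them over the field of order $2^{2T-1}$, with $\mu$ the distribution of the tuple found above, conditioned on success. This gives $V'$, $Y'_j$ and $\delta'$. In $\T=\T(Q)^{2T}\times\T(V')$ take the tiles that make up the symmetric sets
\[F_j=\prod_{t=1}^{2T}F(Z_{j_t},j_{t+1})\times F(Y_j',j_1),\qquad j\in J.\]
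Their matrices are block diagonal with blocks $\omega_c$, and different $j$ give different matrices. So the tiles form a system.

For a random point $(g_1,\dots,g_{2T},g')$, with probability $1-o(1)$ we find $\mathbf e$ satisfying~\eqref{eq:cycle} and $\delta'(\mathbf e,\rho_{e_1}(g'))$ is defined. Let this edge be $\{j,j'\}$. By~\eqref{eq:read} the point lies in $F_j+F_{j'}$, which is a union of windows since $j_t\ne j_t'$ for all $t$. So the defect is $o(1)$. As $|\mathcal C|^2=2mL+z^2$, the cost is at most
\[\frac{|\mathcal C|^{4T}\,(|V|/L)^{2T}\,|V'|/2^{2T-1}}{(m|V|)^{2T}\,|V'|}=2\Big(1+\frac{z^2}{2mL}\Big)^{2T}=2+o(1).\qedhere\]
\end{proof}

\subsection{Making the System Sum-free}

\begin{proposition}\label{prop:free}
The system in Proposition~\ref{prop:system} can be chosen with the following further properties. Here $\tau$ is a point with one $y$-coordinate equal to $\frac12$ and all other coordinates $0$, and $\mathcal T$ is the union of the tiles and $\{\tau\}$.
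\begin{enumerate}
\item The tiles are pairwise disjoint, each is an injective image of its box, and none is its own negative.
\item $0\notin\mathcal T+\mathcal T+\mathcal T$.
\item The complement $\mathcal U$ of $(\mathcal T\cup\{0\})+(\mathcal T\cup\{0\})$ satisfies $\mathcal U+\mathcal U=\T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with the system constructed above, for a smaller $\eps$. Let $\Sigma$ be the union of its tiles and the subtori $\{x=0\}$ and $\{y=0\}$. This is a symmetric compact null set containing $\tau$. Subdivide the boxes into cubes of side $1/M$, with $M$ large and even, so that no tile is its own negative.

Call tiles $P,P'$ \emph{close} if $P+P'$ or $P-P'$ meets $\Sigma$. On a transversal pair of original tiles, addition and subtraction are volume-preserving affine maps. The $O(1/M)$-neighbourhood of $\Sigma$ has measure tending to $0$. Hence the windows of close pairs have total measure tending to $0$ as $M\to\infty$.

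Use new colours: one colour $c(P)$ for each pair $\pm P$, and one more colour $0$. For every set $I$ of at most three pairwise close tiles, no two of them opposite, multiply the torus by a block $\T(1)$. In this block, multiply each tile $P$ by
\[\{(u,\omega_0u+\tfrac14\mathbf e_1)\}\ \text{ if }P\in I,\qquad \{(u,\omega_0u-\tfrac14\mathbf e_1)\}\ \text{ if }-P\in I,\qquad \{(u,\omega_{c(P)}u)\}\ \text{ otherwise},\]
where $u\in[-\frac12,\frac12]^d$. Extend $\tau$ by zeros. The cost is unchanged. Close pairs become degenerate, and the window of any other transversal pair is multiplied by all the new blocks. So the defect grows by an arbitrarily small amount.

If $0\in P_1+P_2+P_3$ before the extension, these tiles are pairwise close, so they lie in $\pm I$ for some $I$. In the block of $I$, the quantity $y-\omega_0x$ on their sum is an odd multiple of $\frac14\mathbf e_1$, so the new sum misses $0$. In particular no tile contains $0$. If $\tau\in P_1+P_2$ before the extension, then $P_2\ne-P_1$, as $M$ is large. In the block of $I=\{P_1,P_2\}$ the same quantity is $\frac12\mathbf e_1$, so the new sum misses $\tau$. This proves Item~2.

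The remaining windows miss an open neighbourhood $O$ of the product of $\Sigma$ with the new blocks, and $O+O=\T$. The set $\mathcal U$ contains $O$ apart from a null set. For each $g$ the open set $O\cap(g-O)$ is nonempty, so Item~3 follows.

For Item~1, replace each box, symmetrically, by finitely many disjoint closed boxes in its interior whose tiles avoid all other tiles. We can keep almost all of the weight, so the defect again grows by an arbitrarily small amount. Items~2 and~3 are preserved.
\end{proof}

\subsection{Passing to a Cyclic Group}

Given $K$, we call two elements of $\Z_N$ \emph{near} if their cyclic distance is at most $K$.

\begin{proposition}\label{prop:cells}
For every $\eps>0$ there is an $m$ such that for every $K$ there is $c>0$ for which the following holds for infinitely many even $N$. There is a symmetric set $X$ of nonzero integers, partitioned into symmetric sets $X_a$ of $m$ \emph{types} $a$, with the properties below.

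Put $Y_0=X\cup\{0,N/2\}$. Call $w\in\Z_N$ \emph{clear} if it is not near $Y_0+Y_0$. Call it \emph{full} if some integer $\tilde w\equiv w$ satisfies $[\tilde w-K,\tilde w+K]\subseteq X_a+X_b$ for two types $a\ne b$.
\begin{enumerate}
\item $|X|\le(\sqrt2+\eps)\sqrt N$.
\item No two distinct elements of $Y_0$ are near, and no sum of three elements of $Y_0\setminus\{0\}$ is near $0$.
\item At most $\eps N$ residues are not full, and at most $N^{1-c}$ are neither full nor clear.
\item Every residue is a sum of two clear residues in at least $cN$ ways.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the system of Proposition~\ref{prop:free} for $\eps/2$. The types are its pairs $\pm P$. Order the $2D$ coordinates so that the first is a $y$-coordinate and the last is the nonzero coordinate of $\tau$. Let $p$ be a large multiple of $4$, and let $R_i$ be $p$ times the period of coordinate $i$. Put
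\[N=\prod_iR_i=p^{2D}\vol\T,\qquad \varphi(v)=\sum_iv_iR_1\cdots R_{i-1}\quad(v\in\Z^{2D}).\]
Each $w\in\Z_N$ equals $\varphi(v)$ for a unique $v\in\prod_i[0,R_i-1]$. Put $\pi(w)=v/p\in\T$. Thus $\pi$ is a bijection onto a grid of mesh $1/p$, and $\pi(N/2)=\tau$. Modulo $N$, the map $\varphi$ vanishes on $R_i\mathbf e_i-\mathbf e_{i+1}$ for $i<2D$ and on $R_{2D}\mathbf e_{2D}$. Therefore
\begin{equation}\label{eq:approx}
\pi(\varphi(v))=v/p+O(1/p)\qquad\text{whenever }\|v\|=O(p).
\end{equation}
In particular, $\pi$ is additive up to $O(1/p)$, and it sends near residues to points at distance $O(1/p)$.

Choose lifts $\tilde P\subseteq\R^{2D}$ of the tiles, symmetrically, and let $X$ be the union of the sets $\varphi(p\tilde P\cap\Z^{2D})$. Counting lattice points gives Item~1. The assertion on sums in Item~2 follows from $0\notin\mathcal T+\mathcal T+\mathcal T$. The tiles are disjoint and avoid $0$ and $\tau$. So two distinct lattice points with near images would lie in the same tile and differ by a bounded vector, which would have to be a multiple of $\mathbf e_1$. This is impossible because a tile is a graph over the $x$-coordinates.

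If $P,P'$ are transversal, then every lattice point of $p(\tilde P+\tilde P')$ is a sum of lattice points of $p\tilde P$ and $p\tilde P'$. Since $\varphi(\mathbf e_1)=1$, it follows that for a suitable constant $C$, a residue $w$ is full whenever $\pi(w)$ lies in the image of $\tilde P+\tilde P'$ at distance at least $C/p$ from the image of its boundary. By~\eqref{eq:approx}, $w$ is clear whenever $\pi(w)$ is at distance at least $C/p$ from the complement of $\mathcal U$. All other residues are mapped within $C/p$ of finitely many polytopes of dimension less than $2D$. There are $O(N/p)$ of them, which gives Item~3.

Finally, the convolution $1_{\mathcal U}*1_{\mathcal U}$ is continuous and positive, so it is bounded below. Counting grid points gives Item~4.
\end{proof}

\section{Small Symmetric Complete Sum-free Sets}\label{sec:small}

Together with Theorem~\ref{thm:large}, the following result proves Theorem~\ref{thm:main}.

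\begin{theorem}\label{thm:small}
For every $\eps\in(0,1)$, all large $n$, and all $s\in[(\sqrt2+500\sqrt\eps)\sqrt n,\ 30\sqrt n]$ with $sn$ even, $\Z_n$ has a symmetric complete sum-free subset of size $s$.
\end{theorem}

We divide $\Z_n$ into $N$ cells. A union $B$ of arithmetic progressions, modelled on $X$, covers the full cells. Most other cells contain no sums of $B$. There we place a sparse progression, whose gaps are filled by a set $A$ near the origin. The few remaining cells are reached by adding short intervals $H_i$ to progressions placed elsewhere. Lemma~\ref{lem:complete} then finishes the construction.

\subsection{The Parameters}

Apply Proposition~\ref{prop:cells}. Number the types $121,\dots,m_0$, where $m_0=m+120$, and put $K=10m_0$ and $M=m!$. We may assume $c\le1/4$. Put $\gamma=c/4$. We take $N$ large in terms of $\eps$, and then $n$ large in terms of $N$. Constants in $O(\cdot)$ depend only on $\eps$, and $o(\cdot)$ refers to $n\to\infty$ with $N$ fixed.

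Choose primes $G\in[N^{1/2-\gamma},2N^{1/2-\gamma}]$ and $q\in[\sqrt\eps N^\gamma,2\sqrt\eps N^\gamma]$, and a prime $p\nmid n$ with $p=(1+o(1))\sqrt{n/N}$. Put
\[g=Gp,\qquad d=qg,\qquad R=40d,\qquad \theta=N^{-\gamma}\log^2N .\]
Then $g=\Theta(N^{-\gamma}\sqrt n)$ and $(1-o(1))\sqrt{\eps n}\le d\le(4+o(1))\sqrt{\eps n}$. The \emph{position} of $z\in\Z_n$ is $Nz/n\in\R/N\Z$. The \emph{cell} $w\in\Z_N$ consists of the elements whose position is within $\frac12$ of $w$. Cells are much longer than $R$.

Choose $r$ such that $ir\not\equiv jn\pmod g$ for all $1\le|i|\le15$ and $|j|\le20$. Define symmetric subsets of $\Z_n$ by
\begin{align*}
\calL&=\pm\{r+jg\mid j\in\Z,\ 0<r+jg<n/2\},\\
E&=\{y\bmod n\mid |y|\le n,\ y\equiv0\text{ or }\pm2r\pmod g\},\\
U&=\{y\bmod n\mid |y|\le2n,\ y\equiv\pm r\text{ or }\pm3r\pmod g\}.
\end{align*}
We call $j$ the \emph{index} of $\pm(r+jg)$.

\begin{claim}\label{cl:classes}
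\begin{enumerate}
\item $\calL+\calL\subseteq E$ and $\calL\cup(\calL+E)\subseteq U$, and $\calL$ is sum-free.
\item $U$ is disjoint from $2\cdot U$ and $4\cdot U$. Also $n/2\notin E\cup U\cup2\cdot U$, and no multiple of $g$ in $[0,n]$ lies in $2\cdot U$.
\item Two elements of $2\cdot U$ do not differ by $jg$ with $j$ odd and $|jg|\le n$.
\item In any interval of at most $n$ integers, those lying in $E\cup2\cdot U$ occupy at most $60$ classes modulo $g$.
\end{enumerate}
\end{claim}

\begin{proof}
The inclusions and Item~4 follow from the definitions. The other assertions in Items~1 and~2 follow by reducing a putative relation modulo $g$, using the choice of $r$ and $p\nmid n$. For Item~3, suppose that $jg=2(y-y')+j'n$, with $y,y'$ as in the definition of $U$. Then $|j'|\le9$. Reducing modulo $g$ forces $y\equiv y'$ and then $j'=0$, so $j$ is even.
\end{proof}

\subsection{The Construction}

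\paragraph{The set $B$.}
Put $d_a=ap+M$. For a positive $x\in X_a$, let
\[B_x=\{xp^2+e_xMp+td_a\mid |t|\le p/2+241M\},\qquad B_{-x}=-B_x,\]
where $e_x\in[0,120]$ is chosen so that $B_x$ misses $E\cup2\cdot U$. Such a choice exists by Claim~\ref{cl:classes}(4). Indeed, a given class modulo $g$ determines $t$ modulo $p$, leaving at most two values of $t$, and each of them determines $e_x$ modulo $G$. Let $B=\bigcup_xB_x$. Then $|B|\le(\sqrt2+\eps+o(1))\sqrt n$.

\begin{claim}\label{cl:full}
$B+B$ contains every full cell.
\end{claim}

\begin{proof}
Let $\tilde w,a,b$ witness that the cell is full, and represent an element of it by an integer $z$ with $|z/p^2-\tilde w|\le1$. Write $z=Mu+pv$ with $|u|<p/2$. Choose $|t_0|<p/2$ with $(a-b)t_0\equiv v-bu\pmod p$, and $i\in\{0,\pm1\}$ with $|u-t_0+ip|<p/2$. Put
\[t=t_0-iM/(a-b),\qquad t'=u+ip-t.\]
Then $|t|,|t'|\le p/2+M$ and $td_a+t'd_b\equiv z\pmod{p^2}$. So $z=td_a+t'd_b+w'p^2$ with $|w'-\tilde w|\le K$, and $w'=x+x'$ for some $x\in X_a$ and $x'\in X_b$. Since $Mp=\frac{M}{a-b}(d_a-d_b)$, the shifts in $B_x$ and $B_{x'}$ are absorbed by changing $t$ and $t'$ by at most $240M$.
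\end{proof}

\paragraph{The set $A$.}
Fix $j_0\equiv3\pmod9$ with $q\nmid j_0$ and $j_0g\in[2R,3R]$. Obtain $A$ from $[2R,3R]$ by deleting
\begin{itemize}
\item the multiples of each $d_a$ and the elements of $2\cdot U$, and
\item the numbers $jg$ with $j\ne j_0$ such that $3\mid j$ or $q\mid j$.
\end{itemize}
The number of deleted elements is bounded in terms of $N$, so $A-A\supseteq[-R/2,R/2]$. No multiple of $g$ is deleted by the first rule: see Claim~\ref{cl:classes}(2), and note that the multiples of $d_a$ in this range are not divisible by $p$.

\begin{claim}\label{cl:A}
\begin{enumerate}
\item Every class modulo $9d$ that is nonzero modulo $g$ meets $A$.
\item Every nonzero class modulo $d_a$ meets $A$.
\end{enumerate}
\end{claim}

\begin{proof}
For Item~1, take four consecutive members of the class in $[2R,3R]$. At most two lie in $2\cdot U$, by Claim~\ref{cl:classes}(3). Suppose that two of them are $id_a$ and $i'd_b$. Since $a,b>120$, we have $0<i,i'<qG$. Reducing modulo $p$ gives $i=i'$, and then $qG\mid i(a-b)$. As $q$ and $G$ are distinct primes larger than $m$, this forces $a=b$, a contradiction. So one of the four members lies in $A$.

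For Item~2, the class has $\Theta(qG)$ members in $[2R,3R]$, and they are distinct modulo $p$. At most $61$ of them lie in $2\cdot U$ or in $g\Z$. For each $b\ne a$, at most one is a multiple of $d_b$, because $id_b=i'd_a$ with $0<i,i'<p$ would force $i=i'$. For large $N$ some member remains.
\end{proof}

\paragraph{The intervals $H_i$.}
Let $k=\lceil\log^2N\rceil$.

\begin{claim}\label{cl:shifts}
There are clear residues $\sigma_1,\dots,\sigma_k$, with all $\pm\sigma_i$ distinct, such that $Y=Y_0\cup\{\pm\sigma_1,\dots,\pm\sigma_k\}$ has the following properties.
\begin{enumerate}
\item A sum of three elements of $Y$ is near $0$ only if the summands are $y,-y,0$ for some $y$.
\item For every $w\in\Z_N$ there is an index $i=i(w)$ such that whenever $w-\sigma_i$ is near $y+y'$ with $y,y'\in Y$, exactly one of $y,y'$ is $-\sigma_i$. In particular, $w-\sigma_i$ is clear.
\end{enumerate}
\end{claim}

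\begin{proof}
Choose the $\sigma_i$ independently and uniformly among the clear residues, of which there are at least $cN$. By a \emph{relation} we mean an event that a fixed integer combination of at most three of the $\sigma_j$, with coefficients bounded by $3$, lies in a fixed set of $O(\sqrt N)$ residues. If $\sigma_i$ has a nonzero coefficient, the relation has probability $O(N^{-1/2})$ conditioned on all other $\sigma_j$.

Sums with at most one term $\pm\sigma_i$ satisfy Item~1 by Proposition~\ref{prop:cells}(2) and clearness. So do sums with two opposite terms $\pm\sigma_i$. Any other violation of Item~1 or of distinctness is one of $O(k^3)$ nontrivial relations, so with high probability there is none.

Fix $w$. Each $w-\sigma_i$ is clear with probability at least $c$, independently. So with probability $1-o(1/N)$, as $N\to\infty$, this holds for at least seven indices $i$. If such an $i$ violates Item~2, then a relation holds in which $\sigma_i$ has coefficient $-1$, $1$, $2$ or $3$. If seven indices violate it, we can select three of these relations so that each involves a variable absent from the earlier ones. This has probability $O(k^9N^{-3/2})$. A union bound over $w$ finishes the proof.
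\end{proof}

Let $H_i$ consist of the $18g$ consecutive elements starting at $\lfloor\sigma_in/N\rfloor$, with those of $E\cup2\cdot U$ deleted. Put
\[S_1=B\cup\pm A\cup\bigcup_i\pm H_i,\]
and add $n/2$ to $S_1$ if $s$ is odd. We say that $B_x$, $\pm A$, $H_i$, $-H_i$ and $n/2$ are \emph{attached} to $x$, $0$, $\sigma_i$, $-\sigma_i$ and $N/2$, respectively. The position of an element attached to $y$ is within $m_0$ of $y$.

The set $S_1$ is sum-free. Indeed, by Claim~\ref{cl:shifts}(1), a zero-sum triple would give two elements attached to the same $y$ whose difference is in $\pm A$. But such a difference is a multiple of some $d_a$, or has absolute value at most $R$, or has absolute value between $4R$ and $6R$.

\paragraph{The progressions.}
We distinguish the following kinds of cells.
\begin{itemize}
\item A cell is \emph{free} if it is not near $Y+Y$. No element of a free cell is covered by $S_1$. There are between $cN-O(k\sqrt N)$ and $\eps N$ free cells.
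\item A cell is a \emph{target} if it is neither full nor free. There are at most $N^{1-c}+O(k\sqrt N)\le N^{1-2\gamma}$ targets.
\item The \emph{host} cells are $\pm(w-\sigma_{i(w)}+j)$, where $w$ is a target and $j\in\{0,\pm1\}$.
\item The \emph{switch} cells form a symmetric set of free non-host cells, to be chosen later. The other free non-host cells are \emph{ordinary}.
\end{itemize}
Let $C$ consist of the following elements of $\calL$:
\begin{itemize}
\item those in free cells with index divisible by $9q$;
\item those in host cells with index divisible by $9$ that are not covered by $S_1$;
\item those in ordinary cells with index divisible by $q$ that are at distance more than $3R$ from all other cells.
\end{itemize}
Put $S_0=S_1\cup C$.

Let $Z_0$ be the set of elements of $\calL$ in switch cells with index divisible by $3$. We will choose the switch cells so that $|Z_0|=O(\sqrt n)$, and hence $|Z_0|/q=O(\theta\sqrt n)$. Let $Z$ consist of the elements of $Z_0$ not covered by $S_0$. Let $\Gamma$ join two pairs in $Z$ if their indices differ by $j_0$. It is a disjoint union of paths. Define $W$, $V$ and $\kappa$ as in Lemma~\ref{lem:complete}.

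\subsection{The Analysis}

\begin{lemma}\label{lem:sf}
Item~1 of Lemma~\ref{lem:complete} holds. Moreover, $V=|Z_0|/2-O(\theta\sqrt n)$ and $\kappa=O(\theta\sqrt n)$.
\end{lemma}

\begin{proof}
The sets $S_1$ and $\calL$ are sum-free, and $S_1$ covers no element of $C\cup Z_0$. So a zero-sum triple in $S_0\cup Z_0$ has two elements in $C\cup Z_0$ and one in $S_1\cap E\subseteq\pm A$. The positions of the first two are far from $0$ and $N/2$. Hence their indices differ by some $j$ with $jg\in A$. Either $j=j_0$, or $j$ is divisible by neither $3$ nor $q$.

Two elements of $C$ within distance $3R$ have an index difference divisible by $9$ or by $q$. So $S_0$ is sum-free. As $S_0$ covers no element of $Z$, the only zero-sum triples in $S_0\cup Z$ come from edges of $\Gamma$. Adjacent pairs cover one another because $j_0g\in A$.

The same argument shows that an element of $Z_0\setminus Z$ is in $C$ or differs by $j_0g$ from an element of $C$. There are $O(|Z_0|/q)+o(\sqrt n)$ such elements, where the second term accounts for the ends of cells. Before their removal there are $o(\sqrt n)$ paths, and removing a vertex creates at most one more.
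\end{proof}

Let $W'$ be the set of elements of $W$ within distance $18g$ of $S_1$.

\begin{lemma}\label{lem:cover}
$W\subseteq U\cup W'$ and $|W|=O(\theta\sqrt n)$.
\end{lemma}

\begin{proof}
We first bound $|W'|$. Near $\pm A$, the sets $\pm H_i$ and $n/2$, there are $O(kg)=O(\theta\sqrt n)$ elements outside $S_1$. Suppose that $z$ is within $18g$ of $B_x$, where $x\in X_a$. The progression $B_x$ extends more than $3R$ on one side of $z$. By Claim~\ref{cl:A}(2), $z\in B_x\pm A$ unless $z$ lies on the continuation of this progression. These exceptions contribute $o(\sqrt n)$ elements.

Full cells are covered by Claim~\ref{cl:full}. Let $z\notin U$ lie in a target cell $w$, and put $i=i(w)$. There are two elements $b\in\calL$ with index divisible by $9$ such that $z-b$ lies in the interval defining $H_i$. They differ by $9g$ and lie in host cells. Neither difference $z-b$ is in $E$, since $\calL+E\subseteq U$, and at most one is in $2\cdot U$. So $z-b\in H_i$ for one of them.

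If $b\in C$, then $z$ is covered. Otherwise $b=v+v'$ with $v,v'\in S_1\cup\{0\}$. By Claim~\ref{cl:shifts}(2), one of $v,v'$ lies in $-H_i$. So $z$ is within $18g$ of $S_1\cup\{0\}$. The elements within $18g$ of $0$ lie in $A-A$. Thus an element of $W$ in a target cell lies in $U\cup W'$.

Now let $z$ lie in a free cell. The cell extends more than $3R$ on one side of $z$. Consider the elements of $C$ on this side with index divisible by $9q$. They cover $z$ together with $\pm A$ if $z\notin\calL$, by Claim~\ref{cl:A}(1). They also do so if $z\in\calL$ has index divisible by neither $3$ nor $q$. Hence in free cells $W\subseteq\calL\subseteq U$, and in switch cells $W$ contains only elements with index divisible by $q$.

In an ordinary cell, let $z\in\calL\setminus C$ be at distance more than $3R$ from the other cells. Its index is not divisible by $q$. Towards the middle of the cell there is an element of $C$ at a distance $jg\in[2R,3R]$ with $j$ divisible by neither $3$ nor $q$. So $z$ is covered.

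Each of the $O(N^{1-2\gamma})$ target and host cells contains $O(n/(Ng))$ elements of $U$, for a total of $O(\theta\sqrt n)$. Switch cells contribute $O(|Z_0|/q)+o(\sqrt n)$ elements to $W$, and ordinary cells contribute $o(\sqrt n)$.
\end{proof}

\begin{lemma}\label{lem:double}
Item~2 of Lemma~\ref{lem:complete} holds, and $n/2\notin W\cup Z$.
\end{lemma}

\begin{proof}
The set $2\cdot U$ misses $S_0\cup Z\cup U$, by the construction and Claim~\ref{cl:classes}. We show that $2\cdot W'$ misses $S_0\cup Z\cup W'$. Let $x\in W'$ be within $18g$ of an element attached to $y$.

If $y\notin\{0,N/2\}$, the position of $2x$ is within $2m_0+1$ of $2y$. There is no element of $S_1\cup W'$ there, by Claim~\ref{cl:shifts}(1). There is no free cell there by definition, and no host cell by Claim~\ref{cl:shifts}(2).

If $y\in\{0,N/2\}$, then $2x$ has absolute value at most $36g$ or between $4R-36g$ and $6R+36g$. But all elements of $S_0\cup Z\cup W'$ in the cell $0$ are within $18g$ of $\pm[2R,3R]$.

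So $2\cdot W$ misses $S_0\cup Z$. If $x,2x,4x,8x\in W$, these elements alternate between $U$ and $W'$, contrary to $U\cap4\cdot U=\emptyset$. Finally, $n/2\notin U$, and $n/2$ is either in $S_1$ or at distance more than $18g$ from it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $s_0$ be the size of $S_0$ when there are no switch cells. We have $|\pm A|\le321\sqrt{\eps n}$. The elements of $C$ with index divisible by $q$ in free cells number at most $\eps n/d+o(\sqrt n)\le2\sqrt{\eps n}$. The sets $\pm H_i$ and the host cells contribute $O(\theta\sqrt n)$. So for large $N$,
\[s_0\le(\sqrt2+400\sqrt\eps)\sqrt n,\qquad\text{and}\qquad \Delta:=s-s_0\in[100\sqrt{\eps n},\ 30\sqrt n].\]

Each available switch cell contributes $\Theta(n/(Ng))=O(\theta\sqrt n)$ elements to $Z_0$, and all of them together contribute $\Theta(N^\gamma\sqrt n)$. So we can choose the switch cells with $|Z_0|=2.4\Delta+O(\theta\sqrt n)$. This choice reduces $|S_0|$ by $O(|Z_0|/q)+o(\sqrt n)=O(\theta\sqrt n)$.

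The set $S_0$ contains $n/2$ exactly when $s$ is odd. Hence $t=(s-|S_0|)/2$ is an integer, and $t=0.5\Delta+O(\theta\sqrt n)$. By Lemmas~\ref{lem:sf} and~\ref{lem:cover},
\[V/3+\kappa+4|W|=0.4\Delta+O(\theta\sqrt n),\qquad V/2-2|W|=0.6\Delta+O(\theta\sqrt n).\]
Since $\theta\to0$ as $N\to\infty$, the integer $t$ lies between these two quantities. By Lemmas~\ref{lem:sf} and~\ref{lem:double}, Lemma~\ref{lem:complete} applies and gives a symmetric complete sum-free set of size $|S_0|+2t=s$.
\end{proof}

\end{document}
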